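\documentclass{article}
\usepackage{amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{guess}[theorem]{Conjecture}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}

\title{A short proof of the $11/3$ bound for the circular chromatic
index of graphs of maximum degree $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Afshani, Ghandehari,
Ghandehari, Hatami, Tusserkani and Zhu: a graph of maximum degree $3$,
possibly with parallel edges, has circular chromatic index at most
$11/3$ unless it contains one of two small graphs. A single counting
argument selects four consecutive vertices on each odd cycle outside a
suitable matching, and the coloring is then written down explicitly.
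The argument needs no assumption on the girth and no separate colorings
of small graphs. The only result it quotes is Petersen's theorem on
perfect matchings.
\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are permitted.
For positive integers $p\ge q$, a {\em $(p,q)$-edge coloring} of a graph
$G$ gives each edge a color from $\{0,1,\dots,p-1\}$, so that the colors
$i,j$ of any two edges with a common end satisfy
$$q\le |i-j|\le p-q.$$
The {\em circular chromatic index} $\chi_c'(G)$ is the infimum of $p/q$
over all such colorings. In other words, it is the circular chromatic
number \cite{vince} of the line graph of $G$. Its ceiling is the
chromatic index of $G$; see the survey \cite{zhu}.

Zhu \cite{zhu} asked which rational numbers occur as circular chromatic
indices, and whether a $2$-edge connected cubic graph can have circular
chromatic index $4$. For such graphs the upper bound $11/3$, which the
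Petersen graph attains, was predicted by Jaeger's Petersen Coloring
Conjecture \cite{jaeger}. That conjecture has recently been disproved
(see \cite{disproof}). The bound itself is true: Afshani, Ghandehari,
Ghandehari, Hatami, Tusserkani and Zhu \cite{afshani} proved it in the
following stronger form.

Let $H_1$ be a triangle with one edge doubled. Let $H_2$ be a $5$-cycle
$v_0v_1v_2v_3v_4$ together with the edges $v_1v_3$ and $v_2v_4$, that is,
$K_4$ with one edge subdivided.

\begin{theorem}[\cite{afshani}]
\label{main}
Every graph $G$ of maximum degree at most $3$ with no subgraph isomorphic
to $H_1$ or $H_2$ has an $(11,3)$-edge coloring. Hence
$\chi_c'(G)\le 11/3$.
\end{theorem}

Both exclusions are needed, since $\chi_c'(H_1)=\chi_c'(H_2)=4$ (a finite
check, noted in \cite{afshani} and not used in the proof of the theorem).
Four edges at one vertex also force $\chi_c'\ge4$. Moreover, exactly one
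edge leaves any copy of $H_1$ or $H_2$ in a cubic graph. So the theorem
has the following consequences.

\begin{corollary}[\cite{afshani}]
The open interval $(11/3,4)$ contains the circular chromatic index of no
graph. Every $2$-edge connected cubic graph has circular chromatic index
at most $11/3$.
\end{corollary}

The proof in \cite{afshani}, which is the only one we know of, first
treats cubic graphs of girth at least $4$. It starts with a $4$-edge
coloring in which one color class is a perfect matching. It recolors the
odd cycles outside this matching, by a case analysis, so as to control
the directed paths of an auxiliary digraph, and then converts the result
to a circular coloring. Triangles and parallel edges are removed by
induction. Since an inductive step may produce $H_1$ or $H_2$, the graphs
for which this happens have to be listed and colored one at a time.
Later, Kr\'al', M\'a\v{c}ajov\'a, Maz\'ak and Sereni \cite{kral} obtained
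the better bound $7/2$ for cubic graphs having a $2$-factor without
cycles of length $3$ or $5$.

This paper gives a simpler proof of Theorem~\ref{main}. We keep the
underlying plan of \cite{afshani}: remove a matching, and make an
extremal choice of a path with three edges on each remaining odd cycle.
In particular, Claim~\ref{oneside} below is the counterpart of Claim~2.3
there. Our explicit coloring is an eleven-color analogue of the
$(7,2)$-edge coloring in \cite{kral}, and it makes the auxiliary digraph
unnecessary. There are two new steps. First, comparing each path with its
reverse replaces the recoloring cases by one count. Second,
Lemma~\ref{window} disposes of all chords at once, including those that
create triangles or parallel edges, and $H_2$ appears as its only
obstruction. As a result, the induction on short cycles and the list of
small graphs both disappear.

As in \cite{afshani}, we begin by removing cut edges. Let $G$ be a
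counterexample to Theorem~\ref{main} with the fewest edges; we may take
$G$ connected. Suppose $e=xy$ is a cut edge, and take an $(11,3)$-edge
coloring of $G-e$. At most two colored edges meet $x$, and each rules out
five of the eleven colors for $e$. So some color $\alpha$ is available at
$x$, and likewise some color $\beta$ is available at $y$. Add
$\alpha-\beta$, modulo $11$, to every color in the component of $G-e$
containing $y$, and give $e$ the color $\alpha$. This colors $G$, a
contradiction. Thus it is enough to prove Theorem~\ref{main} for $2$-edge
connected graphs.

\section{Graphs with a good matching}

Call a matching $M$ of $G$ {\em good} if the graph $G-M$, obtained by
deleting the edges of $M$, has maximum degree at most $2$ and contains no
triangle. Each component of $G-M$ is then a path, an even cycle (possibly
of length $2$), or an odd cycle of length at least $5$.

Let $M$ be a good matching and let $C$ be an odd cycle of $G-M$. A
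{\em chord} of $C$ is an edge of $M$ with both ends on $C$; it may be
parallel to an edge of $C$. A {\em window} of $C$ is a sequence $abcd$ of
four consecutive vertices of $C$, read in either direction, such that no
chord joins $\{a,b\}$ to $\{c,d\}$. The reverse $dcba$ of a window is
again a window. If $C$ has no chord, then any four consecutive vertices
form a window.

\begin{lemma}
\label{window}
Suppose $G$ does not contain $H_2$. If $C$ has a chord, then some window
of $C$ contains an end of a chord.
\end{lemma}
\begin{proof}
The chords form a matching and $C$ is odd, so some vertex of $C$ is on no
chord. Hence we can write $C=v_0v_1\cdots v_{n-1}$, where $v_1$ is on a
chord $v_1w$ and $v_0$ is on no chord. We are done if $v_0v_1v_2v_3$ or
$v_{n-2}v_{n-1}v_0v_1$ is a window. Otherwise
$$w\in\{v_2,v_3\}\cap\{v_{n-2},v_{n-1}\},$$
and as $n\ge5$ this gives $n=5$ and $w=v_3$. Now $v_2v_4$ is not a chord,
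because $G$ does not contain $H_2$. So $v_4v_0v_1v_2$ is a window.
\end{proof}

\begin{theorem}
\label{color}
If $G$ has a good matching and does not contain $H_2$, then $G$ has an
$(11,3)$-edge coloring.
\end{theorem}
\begin{proof}
Let $M$ be a good matching. Every odd cycle of $G-M$ has a window, by
Lemma~\ref{window} and the remark before it. Select one window $abcd$ on
each odd cycle, and call $a,b$ {\em low} and $c,d$ {\em high}. A
{\em conflict} is an edge of $M$ with one low end and one high end. By
the definition of a window, the ends of a conflict lie on different
cycles. Make the selection so that the number of conflicts is minimum.

\begin{claim}
\label{oneside}
No odd cycle of $G-M$ meets conflicts at both a low vertex and a high
vertex.
\end{claim}
\begin{proof}
Suppose $C$ does. For $v\in V(C)$, put
$$s(v)=\begin{cases}
+1 & \text{if $M$ matches $v$ to a high vertex outside $C$,}\\
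-1 & \text{if $M$ matches $v$ to a low vertex outside $C$,}\\
0 & \text{otherwise.}
\end{cases}$$
By assumption, $C$ meets at least two conflicts, and $s$ takes both of
the values $+1$ and $-1$.

Let $abcd$ be any window of $C$. If we select it in place of the present
one, then the conflicts not meeting $C$ are unchanged, and the number of
conflicts meeting $C$ becomes
$$N(abcd)=|\{v\in\{a,b\}: s(v)=+1\}|+|\{v\in\{c,d\}: s(v)=-1\}|.$$
By minimality, $N(abcd)\ge2$, and likewise $N(dcba)\ge2$. On the other
hand,
$$N(abcd)+N(dcba)=|s(a)|+|s(b)|+|s(c)|+|s(d)|\le4.$$
So every window has $N=2$, and $s$ is nonzero on all of its vertices.

Since $s$ is zero on the ends of chords, Lemma~\ref{window} shows that
$C$ has no chord. Therefore any four consecutive vertices form a window,
and $s=\pm1$ everywhere on $C$. As $C$ is odd, there are consecutive
vertices $a,b$ with $s(a)=s(b)$. If $c,d$ are the next two vertices, then
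$N(abcd)=2$ forces $s(c)=s(d)=s(a)$. Repeating this from $c,d$ onwards,
we find that $s$ is constant on $C$, a contradiction.
\end{proof}

We now color $G$. Give color $1$ to the conflicts, color $0$ to the other
edges of $M$ that have a low end, and color $2$ to the rest of $M$. Thus
an edge of $M$ that is not a conflict has color $0$ if it has a low end,
and color $2$ if it has a high end.

Color the paths and even cycles of $G-M$ alternately with $5$ and $8$.
Let $C$ be an odd cycle of $G-M$ with selected window $abcd$. The edges
of $C$ other than $ab,bc,cd$ form a path of positive even length from $d$
to $a$. Color this path $5,8,\dots,5,8$, starting at $d$. Color
$ab,bc,cd$ with
\begin{itemize}
\item[(i)] $3,6,9$, if no conflict meets $a$ or $b$;
\item[(ii)] $4,7,10$, otherwise. In this case no conflict meets $c$ or
$d$, by Claim~\ref{oneside}.
\end{itemize}
The table lists the colors at the vertices of the window. The first entry
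of each triple is the color of the edge of $M$, if there is one.
\begin{center}
\begin{tabular}{c|cccc}
 & $a$ & $b$ & $c$ & $d$\\ \hline
(i) & $(0,\,3,\,8)$ & $(0,\,3,\,6)$ & $(1\text{ or }2,\,6,\,9)$ &
$(1\text{ or }2,\,5,\,9)$\\
(ii) & $(0\text{ or }1,\,4,\,8)$ & $(0\text{ or }1,\,4,\,7)$ &
$(2,\,7,\,10)$ & $(2,\,5,\,10)$
\end{tabular}
\end{center}
At a vertex outside the selected windows, the edges have distinct colors
from a triple $(m,5,8)$ with $m\in\{0,1,2\}$. In all these triples, any
two entries differ by at least $3$ and at most $8$. So we have an
$(11,3)$-edge coloring of $G$.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to find a good matching. We use Petersen's theorem
\cite{petersen} in the following form: {\em a cubic graph, parallel edges
allowed, with at most two cut edges has a perfect matching.} For cubic
graphs the next lemma is the well-known existence of a triangle-free
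$2$-factor. The doubling step in its proof is also used in
\cite{afshani}.

\begin{lemma}
\label{matching}
Let $G$ be a $2$-edge connected graph of maximum degree at most $3$. If
$G$ does not contain $H_1$, then $G$ has a good matching.
\end{lemma}
\begin{proof}
Take a maximal family $\mathcal T$ of vertex-disjoint triangles of $G$,
and contract each of them to a vertex. Since $G$ does not contain $H_1$,
no loop arises. The resulting graph $G'$ is connected, has no cut edge,
and has maximum degree at most $3$.

The graph $G'$ has a matching $M'$ covering all its vertices of degree
$3$. This is trivial if $G'$ is a single vertex. Otherwise all its
degrees are $2$ or $3$. Take two copies of $G'$ and join the two copies
of each vertex of degree $2$. This gives a cubic graph in which only a
joining edge can be a cut edge, and only when it is the sole joining
edge. By Petersen's theorem this graph has a perfect matching, and we let
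$M'$ consist of its edges inside the first copy.

Regard $M'$ as a matching of $G$. It covers at most one vertex of each
$T\in\mathcal T$. If it covers one, call that vertex $u_T$. If it covers
none, then the vertex of $G'$ arising from $T$ has degree less than $3$,
so we can choose a vertex $u_T$ of $T$ that has degree $2$ in $G$. Form
$M$ by adding to $M'$, for every $T\in\mathcal T$, the edge of $T$
opposite $u_T$. Then $M$ is a matching covering all vertices of degree
$3$ in $G$, so $G-M$ has maximum degree at most $2$.

Suppose $G-M$ contains a triangle $S$. Then $S$ is a component of $G-M$,
and by maximality it meets some $T\in\mathcal T$. The two edges of $T$ at
$u_T$ belong to $G-M$, so all vertices of $T$ lie in this component.
Hence $S$ and the edge of $M$ in $T$ form a copy of $H_1$, a
contradiction.
\end{proof}

By Lemma~\ref{matching} and Theorem~\ref{color}, every $2$-edge connected
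graph satisfying the hypotheses of Theorem~\ref{main} has an
$(11,3)$-edge coloring. With the reduction at the end of Section~1, this
proves Theorem~\ref{main}.

\medskip
The Petersen graph shows that $11/3$ cannot be lowered. Our argument does
not determine when equality holds, and so it does not settle the
following conjecture.

\begin{guess}[\cite{kral}]
The Petersen graph is the only $2$-edge connected cubic graph with
circular chromatic index $11/3$.
\end{guess}

\begin{thebibliography}{9}

\bibitem{afshani}
P.~Afshani, M.~Ghandehari, M.~Ghandehari, H.~Hatami, R.~Tusserkani and
X.~Zhu.
\newblock Circular chromatic index of graphs of maximum degree 3.
\newblock {\em J. Graph Theory}, 49:325--335, 2005. arXiv:math/0701016.

\bibitem{disproof}
J.~Goedgebeur, J.~Jooken, E.~M\'a\v{c}ajov\'a, D.~Mattiolo,
G.~Mazzuoccolo and N.~Ulyanov.
\newblock Disproving the Petersen Coloring Conjecture: theoretical
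analysis and an infinite family of counterexamples.
\newblock arXiv:2608.10028, 2026.

\bibitem{jaeger}
F.~Jaeger.
\newblock Nowhere-zero flow problems.
\newblock In {\em Selected Topics in Graph Theory 3}, pages 71--95.
Academic Press, 1988.

\bibitem{kral}
D.~Kr\'al', E.~M\'a\v{c}ajov\'a, J.~Maz\'ak and J.-S.~Sereni.
\newblock Circular edge-colorings of cubic graphs with girth six.
\newblock {\em J. Combin. Theory Ser. B}, 100:351--358, 2010.
arXiv:0901.0759.

\bibitem{petersen}
J.~Petersen.
\newblock Die Theorie der regul\"aren graphs.
\newblock {\em Acta Math.}, 15:193--220, 1891.

\bibitem{vince}
A.~Vince.
\newblock Star chromatic number.
\newblock {\em J. Graph Theory}, 12:551--559, 1988.

\bibitem{zhu}
X.~Zhu.
\newblock Circular chromatic number: a survey.
\newblock {\em Discrete Math.}, 229:371--410, 2001.

\end{thebibliography}

\end{document}
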